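# Primes as obstructions to local consistency reductions between constraint satisfaction problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalmau and Opršal showed that Datalog$^\cup$ reductions and $k$-consistency reductions between constraint satisfaction problems (CSPs) have equal power, and they characterised the arc-consistency fragment by polymorphisms. We give a decidable necessary condition for an unrestricted Datalog$^\cup$ reduction between two finite-template CSPs. Whenever linear equations modulo a prime reduce to the source by gadgets, they must also reduce to the target by gadgets. The condition remains necessary for Turing reductions in infinitary counting logic.

For every finite target, the condition is also sufficient if the source is Boolean, is a group CSP, is the coset CSP of a nilpotent group, or has no weak near-unanimity polymorphism. In particular, 3-colouring reduces to a finite-template CSP by Datalog$^\cup$ only if it does so by gadgets, which settles a question of Dalmau and Opršal. A three-element template shows that the result for Boolean sources does not extend to larger domains.

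## 1 Introduction

Can one tell, by inspecting two finite templates, whether local reasoning reduces the CSP of the first to the CSP of the second? For gadget reductions one can, since they correspond to minion homomorphisms between polymorphisms [BOP18, BBKO21].

Dalmau and Opršal [DO24] introduced the much larger class of *Datalog$^\cup$ reductions*, written $\le_{\mathsf{DL}}$, and proved that these are exactly as powerful as $k$-consistency reductions. They characterised the special case of arc-consistency. They also showed that equations modulo one prime do not reduce to equations modulo another. They asked for a proof, not assuming $\mathsf P\ne\mathsf{NP}$, that a Datalog$^\cup$ reduction from 3-colouring can always be replaced by a gadget reduction.

Barto, Hadek, and Zhuk [BHZ26] have since described $k$-consistency reductions for every $k$ by homomorphisms from auxiliary minions. Their description applies to all promise templates. However, it quantifies over the level $k$, and we know of no way to test it. Lichter and Pago [LP24] found a tractable seven-element template that does not reduce to equations over $\mathbb Z$. They used rank logic to show that 3-colouring does not reduce to this particular template, and so refuted the main conjecture of [DO24].

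### Our contributions

For a finite template $\mathbf A$, let $\Pi(\mathbf A)$ be the set of primes $p$ such that linear equations modulo $p$ have a gadget reduction to $\mathrm{CSP}(\mathbf A)$. This set is computable: $p\in\Pi(\mathbf A)$ exactly when $\mathbf A$ has no weak near-unanimity (WNU) polymorphism of arity $p^2$.

**Theorem 1** (Theorem 5.1 and Corollary 5.2). *For finite templates $\mathbf A$ and $\mathbf B$, each of the following implies the next.*

1. *$\mathrm{CSP}(\mathbf A)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf B)$.*
2. *$\mathrm{CSP}(\mathbf A)$ is definable in finite-variable infinitary counting logic with nested queries to $\mathrm{CSP}(\mathbf B)$.*
3. *$\Pi(\mathbf A)\subseteq\Pi(\mathbf B)$.*

*All three are equivalent if $\mathbf A$ is Boolean, has no WNU polymorphism, is the template of a finite group CSP, or is the coset template of a finite nilpotent group.*

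For these sources, the equivalence of Datalog$^\cup$ and $k$-consistency in [DO24] therefore extends to fixed-point logic with counting and to Turing reductions. Moreover, the existence of a reduction is decidable. When the source is 3-colouring or equations modulo a prime, all these reductions are no stronger than gadgets.

The converse direction of Theorem 1 rests on a new family of reductions.

**Theorem 2** (Theorem 4.1). *Every CSP whose relations are cosets over a finite nilpotent group $G$ has a Datalog$^\cup$ reduction to equations modulo the product of the primes dividing $|G|$.*

Reductions to affine relaxations were known for Abelian groups, for 2-nilpotent groups of odd order [LP24, where the proof is credited to Kompatscher], and for the dihedral group of order 8 [BHZ26]. The last paper also reduces equations modulo $p^2$ to equations modulo $p$.

We do not characterise reductions between all pairs of templates, and the primes alone cannot do so.

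**Theorem 3** (Theorem 5.4). *There is a three-element template $\mathbf T$ with $\Pi(\mathbf T)=\{2\}$ whose CSP has no Datalog$^\cup$ reduction to equations over $\mathbb Z_2$ or over $\mathbb Z$.*

This lowers the size of a counterexample to the conjecture of [DO24] from seven elements to three, which is the minimum.

### Earlier techniques

Our hard instances are the usual Cai–Fürer–Immerman structures [CFI92, ABD09]. Grädel and Pakusa [GP19] exploited their $p$-groups of automorphisms to separate rank logics of different characteristics. CSP quantifiers were introduced by Hella [Hel23], and Dawar and Hella [DH24] proved lower bounds for them under near-unanimity conditions.

An arbitrary target need not have any solution invariant under such a $p$-group. We get around this with *palette tuples*, a notion from Zhuk's work on singleton algorithms [Zhu25] with a precursor in [CDG13]. The polymorphisms we need are obtained by Zhuk's method of shrinking a symmetric relation [Zhu21, Zhu24], and we use the structure theory of [Zhu24] as a black box. The result on 3-colouring does not depend on that theory (Remark 5.3).

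### Organisation of the paper

Section 2 fixes notation. Section 3 proves that the primes obstruct reductions, and Section 4 treats nilpotent groups. Section 5 combines the two into the characterisation, and Section 6 lists open problems. Appendices A, B, and C contain the remaining proofs for Sections 3, 4, and 5, respectively.

## 2 Preliminaries

### 2.1 Constraint satisfaction problems

A *template* is a finite single-sorted structure of finite relational signature. The problem $\mathrm{CSP}(\mathbf A)$ asks whether a given finite structure $\mathbf X$ has a homomorphism to $\mathbf A$, written $\mathbf X\to\mathbf A$. As in [DO24], we assume that every template has a negative instance. A template is *Boolean* if it has two elements.

We write $\mathrm{Pol}(\mathbf A)$ for the minion of polymorphisms. A *minion homomorphism* is a map that preserves arities and commutes with taking minors. An operation $w$ of arity at least 3 is a *WNU* if
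$$w(y,x,\dots,x)=w(x,y,\dots,x)=\dots=w(x,\dots,x,y).$$

The *group CSP* of a finite group $G$ has as relations the graph of the group operation and all singletons. We write $\mathbf Z_n$ for the template $(\mathbb Z_n;\ x+y=z,\ x=1)$, and $\mathbf Z$ for its analogue over $\mathbb Z$. The polymorphisms of $\mathbf Z_n$ are the maps $\sum a_ix_i$ with $\sum a_i=1$. The *coset template* of $G$ has as relations all cosets of subgroups of $G^r$, for a fixed $r\ge3$.

### 2.2 Reductions

A Datalog$^\cup$ reduction is a Datalog interpretation followed by taking disjoint unions of sorts and of relations. We use the following results.

**Fact 2.1** ([DO24, Sections 2–4]; the equivalence in (i) is from [BOP18, BBKO21]).

- (i) $\mathrm{CSP}(\mathbf A)$ has a gadget reduction to $\mathrm{CSP}(\mathbf B)$ if and only if there is a minion homomorphism $\mathrm{Pol}(\mathbf B)\to\mathrm{Pol}(\mathbf A)$. In that case $\mathrm{CSP}(\mathbf A)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf B)$.
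- (ii) The relation $\le_{\mathsf{DL}}$ is transitive. It holds if and only if the $k$-consistency reduction is valid for some $k$.
- (iii) A CSP of bounded width has a Datalog$^\cup$ reduction to every CSP.
- (iv) For an instance $\mathbf X$ of $\mathrm{CSP}(\mathbf A)$ and $K\subseteq X$ with $|K|\le k$, let $\mathcal F_K$ be the set of partial homomorphisms on $K$ that survive the $k$-consistency algorithm. Consider the system
$$\sum_{f\in\mathcal F_K}x_{K,f}=1,\qquad \sum_{f\in\mathcal F_K,\ f|_L=g}x_{K,f}=x_{L,g}\quad(L\subseteq K,\ g\in\mathcal F_L).\tag{2.1}$$
The $k$-consistency reduction from $\mathrm{CSP}(\mathbf A)$ to $\mathrm{CSP}(\mathbf Z_n)$ is valid if and only if solvability of (2.1) over $\mathbb Z_n$ always implies $\mathbf X\to\mathbf A$. The same holds for $\mathbf Z$ and $\mathbb Z$.

### 2.3 The primes of a template

Let $\Pi(\mathbf B)$ be the set of primes $p$ for which there is a minion homomorphism $\mathrm{Pol}(\mathbf B)\to\mathrm{Pol}(\mathbf Z_p)$. The next lemma collects known results.

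**Lemma 2.2.** *Let $\mathbf B$ be a template.*

1. *For $m\ge3$, $\mathbf B$ has a WNU polymorphism of arity $m$ if and only if no prime in $\Pi(\mathbf B)$ divides $m$.*
2. *If $\Pi(\mathbf B)$ contains a prime larger than $|B|$, then every CSP has a gadget reduction to $\mathrm{CSP}(\mathbf B)$. In particular, $\Pi(\mathbf B)$ then contains all primes.*
3. *If $\Pi(\mathbf B)=\emptyset$, then $\mathrm{CSP}(\mathbf B)$ has bounded width.*

*Proof.* Minion homomorphisms preserve WNUs. A WNU polymorphism of $\mathbf Z_p$ of arity $m$ has $m$ equal coefficients with sum 1, so $p\nmid m$. This gives one direction of (1).

Let $\mathsf C$ be the algebra of idempotent polymorphisms of the core of $\mathbf B$. There are minion homomorphisms in both directions between $\mathrm{Pol}(\mathbf B)$ and the clone of $\mathsf C$ [BOP18]. Suppose that there is no WNU of arity $m$. By [Zhu21, Lemma 4.5], some quotient of a subalgebra of $\mathsf C$ has at least two elements and is of one of two kinds:

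- All its operations are projections. Then $\mathrm{Pol}(\mathbf B)$ maps to every polymorphism minion.
- Its universe is $\mathbb Z_p^n$ for a prime $p\mid m$, and its operations have the form $\sum M_ix_i$ for matrices $M_i$ whose sum is the identity. Taking top-left entries gives a minion homomorphism to $\mathrm{Pol}(\mathbf Z_p)$.

This proves (1). For (2), take $m=p^2$ with $p>|B|$, which rules out the second kind. For (3), the template has WNUs of all arities $m\ge3$, and this implies bounded width [BK14]. ∎

Thus $\Pi(\mathbf B)$ is determined by finitely many tests for a WNU of arity $p^2$: one for each prime $p\le|B|$ and one for a larger prime.

## 3 Obstructions to consistency reductions

### 3.1 Logical reductions

We prove the lower bound for a logic much stronger than Datalog.

**Definition 3.1.** Let $\mathcal B$ be a class of templates. The formulae of $C^k(\mathcal B)$ use only the variables $z_1,\dots,z_k$. They are built from atomic formulae by negation, arbitrary conjunctions, counting quantifiers $\exists^{\ge n}$, and the quantifiers $Q_{\mathbf B}\Phi$. Here $\mathbf B\in\mathcal B$, and $\Phi$ is an interpretation in $C^k(\mathcal B)$ with the same output signature as $\mathbf B$.

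An *interpretation* $\Phi$ has a set of sorts and a formula $\delta_t(\bar y_t)$ for each sort $t$. For each $m$-ary output symbol $R$ it has formulae $\varphi_{R,t_1\dots t_m}(\bar y_1,\dots,\bar y_m)$ for some tuples of sorts. The $\bar y_i$ are disjoint tuples of distinct variables, with $|\bar y_i|=|\bar y_{t_i}|$. All other free variables are parameters.

Given a structure $\mathbf I$ and parameter values $\bar a$, the elements of $\Phi(\mathbf I,\bar a)$ are the pairs $(t,\bar b)$ such that $\delta_t(\bar b,\bar a)$ holds. A tuple of elements lies in $R$ if the corresponding formula is present and true. The formula $Q_{\mathbf B}\Phi$ holds at $\bar a$ if $\Phi(\mathbf I,\bar a)\to\mathbf B$. We put $C^\omega(\mathcal B)=\bigcup_kC^k(\mathcal B)$.

On finite structures, $C^\omega(\emptyset)$ contains Datalog and fixed-point logic with counting [Ott97]. Hence every Datalog$^\cup$ reduction is an interpretation in some $C^k(\emptyset)$.

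**Theorem 3.2.** *If $\mathrm{CSP}(\mathbf A)$ is definable in $C^\omega(\mathcal B)$, then $\Pi(\mathbf A)\subseteq\bigcup_{\mathbf B\in\mathcal B}\Pi(\mathbf B)$.*

The rest of this section proves the theorem. We fix a prime $p$.

### 3.2 Palette polymorphisms

Let $W_1,\dots,W_n$ be finite vector spaces over $\mathbb Z_p$, called *blocks*, and let $N$ be their disjoint union. For $\alpha\in B^N$ and $w\in W_1\times\dots\times W_n$, define $\alpha^w(v)=\alpha(v+w_i)$ for $v\in W_i$. Following [Zhu25], we call $\alpha$ a *palette tuple* if, for every value $b$ that it takes, $\alpha$ is constantly $b$ on some block.

**Theorem 3.3.** *If $p\notin\Pi(\mathbf B)$, then for any choice of blocks there is a polymorphism $t\colon\mathbf B^N\to\mathbf B$ such that $t(\alpha^w)=t(\alpha)$ for every palette tuple $\alpha$ and every $w$.*

The proof is in Appendix A. The restriction to palette tuples is needed. For example, $\Pi(\mathbf K_2)=\emptyset$, yet no polymorphism of $\mathbf K_2$ satisfies $t(0,1)=t(1,0)$.

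### 3.3 Twins

Fix a finite set $X$. For a subspace $V\le\mathbb Z_p^X$ and $L\subseteq X$, let $V_L$ be the subspace of vectors in $V$ that vanish on $L$.

**Definition 3.4.** An *$\ell$-local $V$-torsor* is a family of sets $F_K\subseteq\mathbb Z_p^K$, for $K\subseteq X$ with $|K|\le\ell$, such that $F_K$ is a coset of $V|_K$ and $F_K|_L=F_L$ whenever $L\subseteq K$.

For $g\in F_L$ and $|K|\le\ell-|L|$, put
$$F^g_K=\{f|_K : f\in F_{K\cup L},\ f|_L=g\}\subseteq F_K .$$
The extensions of $g$ in $F_{K\cup L}$ form a coset of $V_L|_{K\cup L}$. Hence $(F_K^g)$ is an $(\ell-|L|)$-local $V_L$-torsor.

A *supported set* is a set $U$ with an additive action of $\mathbb Z_p^X$ and a support $\mathrm{supp}(y)\subseteq X$ for each $y\in U$. We require that the support is constant on orbits, and that $y+v=y$ whenever $v$ vanishes on $\mathrm{supp}(y)$. Then $y+f$ makes sense for every $f\colon K\to\mathbb Z_p$ with $K\supseteq\mathrm{supp}(y)$. The support of a tuple is the union of the supports of its entries. For a structure $\mathbf I$ with universe contained in $U$, let $\mathbf I[K]$ be the substructure induced on the elements whose support lies in $K$.

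**Definition 3.5.** Structures $\mathbf I$ and $\mathbf J$ with universes in a common supported set are *$(d,\ell)$-twins* if both of the following hold.

- Each of their elements, and each tuple in one of their relations, has support of size at most $d$.
- For some $\ell$-local torsor $(F_K)$, the map $y\mapsto y+f$ is an isomorphism $\mathbf I[K]\to\mathbf J[K]$ for all $K$ and all $f\in F_K$.

Replacing $F_K$ by $-F_K$ shows that this relation is symmetric. The following lemma is the main step of the lower bound.

**Lemma 3.6.** *Let $p\notin\Pi(\mathbf B)$, and let $\mathbf I,\mathbf J$ be $(d,\ell)$-twins with $\ell\ge2d$. Then $\mathbf I\to\mathbf B$ if and only if $\mathbf J\to\mathbf B$.*

*Proof.* By symmetry, it suffices to turn a homomorphism $s\colon\mathbf I\to\mathbf B$ into one from $\mathbf J$. Let $(F_K)$ be the witnessing $V$-torsor. Introduce a block $W_g=V_L$ for each $L$ with $|L|\le d$ and each $g\in F_L$. Take $t$ from Theorem 3.3.

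Let $y\in\mathbf J$ have support $K$. Choose $f_g\in F^g_K$ for every $g$, and define
$$\alpha_y(g,v)=s(y-f_g-v)\qquad(v\in W_g).$$
This is well defined, since $f_g+v|_K\in F_K$ and therefore $y-f_g-v\in\mathbf I$.

We claim that $\alpha_y$ is a palette tuple. Each entry has the form $s(y-f)$ with $f\in F_K$. This $f$ itself indexes a block. We have $F^f_K=\{f\}$, and $V_K$ acts trivially on elements with support $K$. So $\alpha_y$ is constantly $s(y-f)$ on that block.

Each $F_K^g$ is a coset of $W_g|_K$. Hence another choice of the $f_g$ replaces $\alpha_y$ by some $\alpha_y^w$, and the value $h(y)=t(\alpha_y)$ does not depend on the choice.

Now let $(y_1,\dots,y_m)\in R^{\mathbf J}$ have support $K$. Choose $f_g\in F^g_K$ once, and use its restrictions to define all the $\alpha_{y_i}$. For each $g$ and $v$, the tuple $(y_i-f_g-v)_{i\le m}$ lies in $R^{\mathbf I}$, so $(\alpha_{y_i}(g,v))_{i\le m}$ lies in $R^{\mathbf B}$. Since $t$ is a polymorphism, $(h(y_1),\dots,h(y_m))\in R^{\mathbf B}$. ∎

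**Lemma 3.7.** *Suppose that $p\notin\Pi(\mathbf B)$ for all $\mathbf B\in\mathcal B$. Let $\mathbf I,\mathbf J$ be $(d,\ell)$-twins witnessed by a $V$-torsor $(F_K)$, where $\ell\ge3dk$ and $k\ge1$. Let $f\in F_K$, and let $\bar a$ be an assignment of variables in $\mathbf I[K]$.*

1. *For every formula $\varphi$ of $C^k(\mathcal B)$, we have $\mathbf I\models\varphi(\bar a)$ if and only if $\mathbf J\models\varphi(\bar a+f)$.*
2. *For every interpretation $\Phi$ in $C^k(\mathcal B)$, the structures $\Phi(\mathbf I,\bar a)$ and $\Phi(\mathbf J,\bar a+f)$ are $(dk,\ell-dk)$-twins.*

*Proof.* We use simultaneous induction. By restricting $f$, we may assume that $K=\mathrm{supp}(\bar a)$, so $|K|\le dk$. Atomic formulae and Boolean connectives are immediate.

Consider a counting quantifier. For each $L$ with $|L|\le d$, choose an extension $f_L\in F_{K\cup L}$ of $f$. The map $b\mapsto b+f_{\mathrm{supp}(b)}$ is a bijection from $\mathbf I$ to $\mathbf J$. By induction it preserves the truth value of the quantified formula.

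For (2), let $\mathbb Z_p^X$ act on pairs $(t,\bar b)$ through $\bar b$. An element, or a tuple in a relation, of either interpreted structure involves at most $k$ original elements. Its support therefore has size at most $dk$. By (1) for the formulae of $\Phi$, every extension of $f$ in $F_{K\cup L}$ induces an isomorphism between the parts supported in $L$. So the $V_K$-torsor $(F^f_L)$, for $|L|\le\ell-dk$, witnesses (2).

Finally, (1) for $Q_{\mathbf B}\Phi$ follows from (2) and Lemma 3.6, because $\ell-dk\ge2dk$. ∎

### 3.4 Hard instances

The following construction is standard [CFI92, ABD09].

**Lemma 3.8.** *For every $\ell$ there is a connected unsolvable system $\Sigma$ of equations of the form $x+y-z=c$ over $\mathbb Z_p$, together with an $\ell$-local torsor $(F_K)$ on its variables, such that every $f\in F_K$ satisfies all equations whose variables lie in $K$.*

*Proof.* Let $n=\ell+2$. For each point $w$ of the torus $\mathbb Z_n^2$ take variables $a_w,b_w,m_w$ and equations
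$$a_w+b_w-m_w=0,\qquad a_{w-e_1}+b_{w-e_2}-m_w=c_w .$$
Let $V$ be the solution space for $c=0$. Fix a point $o$, and let $\Sigma$ be the system whose right-hand side $c$ is the indicator $1_o$. Summing each family of equations over $w$ shows that $\Sigma$ is unsolvable.

Let $P_w$ be the solution set for $c=1_o-1_w$. Adding 1 to $a_w$ and $m_w$ maps $P_{w+e_1}$ onto $P_w$. Adding 1 to $b_w$ and $m_w$ maps $P_{w+e_2}$ onto $P_w$. Since $P_o=V$, every $P_w$ is a coset of $V$.

Given at most $\ell$ variables $K$, call a horizontal or vertical line *clean* if no variable in $K$ is indexed by a point on it. There are clean lines in both directions, so their union is connected. By the previous paragraph, $P_w|_K$ is the same set for all $w$ in this union. Let $F_K$ be this set.

A line that is clean for $K$ is clean for every subset of $K$, so $(F_K)$ is a torsor. An element of $P_w$ violates only one equation of $\Sigma$, and that equation involves $m_w\notin K$. ∎

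*Proof of Theorem 3.2.* Suppose that $p\in\Pi(\mathbf A)$, but $p\notin\Pi(\mathbf B)$ for all $\mathbf B\in\mathcal B$. By Fact 2.1(i) there is a Datalog$^\cup$ reduction $\psi$ from $\mathrm{CSP}(\mathbf Z_p)$ to $\mathrm{CSP}(\mathbf A)$. Choose $k$ such that both $\psi$ and a sentence defining $\mathrm{CSP}(\mathbf A)$ belong to $C^k(\mathcal B)$. Take $\Sigma$ from Lemma 3.8 for $\ell=9k^2+3k$, and let $X$ be its set of variables.

Let $U=(X\times\mathbb Z_p)\cup\{u\}$. The element $u$ is fixed by the action and has empty support. The element $(x,a)$ has support $\{x\}$, and $(x,a)+v=(x,a+v_x)$. Define an instance $\mathbf Y_1$ of $\mathrm{CSP}(\mathbf Z_p)$ on $U$ with the following constraints:

- $u=1$;
- $(x,a)+u=(x,a+1)$ for all $x$ and $a$;
- $(x,a)+(y,b)=(z,e)$ whenever $x+y-z=c$ is an equation of $\Sigma$ and $a+b-e=c$.

Define $\mathbf Y_0$ in the same way from the homogeneous version of $\Sigma$.

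The first two kinds of constraint force a homomorphism to have the form $(x,a)\mapsto a-h(x)$. The third kind then says that $h$ solves the system. So $\mathbf Y_0\to\mathbf Z_p$ and $\mathbf Y_1\not\to\mathbf Z_p$.

The torsor of Lemma 3.8 makes $\mathbf Y_0$ and $\mathbf Y_1$ into $(3,\ell)$-twins. By Lemma 3.7(2), $\psi(\mathbf Y_0)$ and $\psi(\mathbf Y_1)$ are $(3k,9k^2)$-twins. By Lemma 3.7(1), they satisfy the same sentences of $C^k(\mathcal B)$. But only the first maps to $\mathbf A$, a contradiction. ∎

## 4 Coset CSPs of nilpotent groups

A nonempty relation on a group is preserved by $xy^{-1}z$ exactly when it is a coset of a subgroup.

**Theorem 4.1.** *Let $G$ be a nontrivial finite nilpotent group, and let $n$ be the product of the primes dividing $|G|$. If $\mathbf A$ is a template on $G$ preserved by $xy^{-1}z$, then $\mathrm{CSP}(\mathbf A)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf Z_n)$.*

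A *$k$-pseudo-solution modulo $p$* of an instance $\mathbf X$ of $\mathrm{CSP}(\mathbf A)$ is a family of maps $\mu_K\colon A^K\to\mathbb Z_p$, for $K\subseteq X$ with $|K|\le k$. Each $\mu_K$ has sum 1 and is supported on partial homomorphisms, and $\mu_L$ is the marginal of $\mu_K$ for $L\subseteq K$. The main case of the theorem is the following proposition, proved in Appendix B.

**Proposition 4.2.** *If $\mathbf A$ is a template on a finite $p$-group preserved by $xy^{-1}z$, then there is $k$ such that every instance with a $k$-pseudo-solution modulo $p$ maps to $\mathbf A$.*

*Proof of Theorem 4.1.* The group $G$ is the direct product of its Sylow subgroups $G_p$. Every subgroup of $G^r$ is the product of its projections to the groups $G_p^r$, and hence so is every coset. Thus $\mathbf A=\prod_p\mathbf A_p$, where $\mathbf A_p$ is a template on $G_p$ preserved by $xy^{-1}z$.

Choose $k$ large enough for Proposition 4.2 to apply to every $\mathbf A_p$. Suppose that (2.1) is solvable over $\mathbb Z_n$ for an instance $\mathbf X$. Reduce a solution modulo $p$ and push it forward along $\mathbf A\to\mathbf A_p$. This gives a $k$-pseudo-solution for $\mathbf A_p$. Hence $\mathbf X\to\mathbf A_p$ for every $p$, and so $\mathbf X\to\mathbf A$. Fact 2.1(iv) and (ii) finish the proof. ∎

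## 5 Characterisation of consistency reductions

**Theorem 5.1.** *For templates $\mathbf A$ and $\mathbf B$, each of the following implies the next.*

1. *$\mathrm{CSP}(\mathbf A)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf B)$.*
2. *$\mathrm{CSP}(\mathbf A)$ is definable in $C^\omega(\{\mathbf B\})$.*
3. *$\Pi(\mathbf A)\subseteq\Pi(\mathbf B)$.*

*They are equivalent, for every $\mathbf B$, in each of these cases:*

- *(a) $\Pi(\mathbf A)$ is empty or contains all primes;*
- *(b) $\mathbf A$ is preserved by $xy^{-1}z$ for a nontrivial nilpotent group $G$, and every prime dividing $|G|$ lies in $\Pi(\mathbf A)$.*

*Proof.* If $\psi$ is a reduction as in (1), then $Q_{\mathbf B}\psi$ defines $\mathrm{CSP}(\mathbf A)$. Theorem 3.2 shows that (2) implies (3). Now assume (3).

If $\Pi(\mathbf A)$ is empty, then (1) follows from Lemma 2.2(3) and Fact 2.1(iii). If $\Pi(\mathbf A)$ contains all primes, then so does $\Pi(\mathbf B)$, and Lemma 2.2(2) gives a gadget reduction.

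In case (b), let $n$ be as in Theorem 4.1. There are minion homomorphisms $\mathrm{Pol}(\mathbf B)\to\mathrm{Pol}(\mathbf Z_p)$ for all $p\mid n$. By the Chinese remainder theorem they combine into one to $\mathrm{Pol}(\mathbf Z_n)$. Hence
$$\mathrm{CSP}(\mathbf A)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf Z_n)\le_{\mathsf{DL}}\mathrm{CSP}(\mathbf B).\qquad∎$$

**Corollary 5.2.** *Conditions (1)–(3) are equivalent, and decidable from $\mathbf A$ and $\mathbf B$, if $\mathbf A$*

- *has no WNU polymorphism;*
- *has bounded width;*
- *is preserved by $xy^{-1}z$ in a $p$-group;*
- *is Boolean;*
- *is the template of a finite group CSP; or*
- *is the coset template of a finite nilpotent group.*

*If $\mathbf A=\mathbf Z_p$ or $\mathbf A$ has no WNU polymorphism, in particular if $\mathbf A=\mathbf K_3$, then they are also equivalent to the existence of a gadget reduction.*

*Proof.* Condition (3) is decidable by Lemma 2.2. We check that each listed template falls under (a) or (b). Note that $\Pi(\mathbf Z_p)=\{p\}$, since $\mathbf Z_p$ has WNUs of all arities $m\ge3$ prime to $p$.

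If $\mathbf A$ has no WNU, then $\Pi(\mathbf A)$ contains all primes. If $\mathbf A$ has bounded width, then it reduces to both $\mathbf Z_2$ and $\mathbf Z_3$, so $\Pi(\mathbf A)=\emptyset$. If $\mathbf A$ is preserved by $xy^{-1}z$ in a nontrivial $p$-group, then it reduces to $\mathbf Z_p$ by Theorem 4.1. So $\Pi(\mathbf A)\subseteq\{p\}$, and (a) or (b) holds.

By Schaefer's classification [Sch78], a Boolean template has no WNU, has bounded width, or is preserved by $x+y+z$ modulo 2. These cases have just been covered.

A polymorphism of the group CSP of $G$ is an idempotent homomorphism $w\colon G^m\to G$. If $w$ is a WNU, then $e(y)=w(1,\dots,y,\dots,1)$ does not depend on the position of $y$. Images from different positions commute, and $y=e(y)^m$ for all $y$. So $G$ is Abelian and $m$ is prime to $|G|$. By Lemma 2.2(1), a non-Abelian group falls under (a) and a nontrivial Abelian group under (b). The trivial group gives a CSP of bounded width.

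A polymorphism of the coset template of $G$ restricts to a polymorphism of the group CSP of each subgroup of prime order. So every prime dividing $|G|$ lies in $\Pi(\mathbf A)$, and (b) applies.

For $\mathbf A=\mathbf Z_p$, the last statement follows from the definition of $\Pi$. For templates without a WNU it follows from Lemma 2.2(2). ∎

**Remark 5.3.** The statement about 3-colouring needs Theorem 3.3 only for one prime $p>|B|$, and there the theorem has a short proof. If $\mathbf B$ has a WNU, then it has a cyclic polymorphism of arity $p$ [BK12]. Composing this polymorphism with itself in a tree of depth $n$ gives a polymorphism $c$, with coordinates indexed by $\mathbb Z_p^n$, that is invariant under translations. Identify $\prod W_i$ with $\mathbb Z_p^n$ and fix a coordinate $v\in N$. Then $t(\alpha)=c\bigl((\alpha^w(v))_w\bigr)$ satisfies $t(\alpha^w)=t(\alpha)$ for all $\alpha$.

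The corollary does not extend to all three-element sources. Let $\mathbf T$ have universe $\{0,1,*\}$ and relations
$$E_c=\{(x,y,z)\in\mathbb Z_2^3: x+y+z=c\}\cup\{(*,*,*)\}\qquad(c\in\mathbb Z_2),$$
$$H=\{0,1,*\}^3\setminus\{(*,*,0),(*,*,1)\},\qquad M=\{0,1\}.$$
These relations are invariant under a three-element operation discussed in [Zhu24, Section 1.2].

**Theorem 5.4.** *We have $\Pi(\mathbf T)=\{2\}$, and $\mathrm{CSP}(\mathbf T)$ is definable in $C^\omega(\{\mathbf Z_2\})$. However, $\mathrm{CSP}(\mathbf T)$ has no Datalog$^\cup$ reduction to $\mathrm{CSP}(\mathbf Z_2)$ or to $\mathrm{CSP}(\mathbf Z)$.*

The proof is in Appendix C. The conjecture of [DO24] asserted that every finite-template CSP either reduces to $\mathrm{CSP}(\mathbf Z)$ or admits a reduction from a non-Abelian group CSP. By Theorems 5.1 and 5.4, $\mathbf T$ does neither.

## 6 Conclusion

The set $\Pi$ is an invariant of Datalog$^\cup$ reductions between all finite-template CSPs, and it decides reducibility for the sources in Corollary 5.2. We mention three open directions.

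**Turing reductions.** Theorem 5.4 separates conditions (1) and (2) of Theorem 5.1, but we know no pair of templates separating (2) and (3). If these two were always equivalent, then every template with a WNU would have a CSP definable by nested systems of linear equations.

**Decidability.** Is $\le_{\mathsf{DL}}$ decidable for all pairs of finite templates? By Theorem 5.4, a positive answer needs further invariants even when only one prime is involved.

**Promise targets.** Lemma 3.6 uses composition of polymorphisms only through Theorem 3.3. It would be interesting to know which promise templates have the palette polymorphisms of that theorem.

## Appendix A. Proof of Theorem 3.3

### A.1 Strong and linear subuniverses

All algebras in this appendix are finite and idempotent and have a WNU term operation. We recall the definitions of [Zhu24, Section 2].

A congruence $\sigma$ of $\mathsf A$ is *irreducible* if there is a least subuniverse $\sigma^*$ of $\mathsf A^2$ that properly contains $\sigma$ and is a union of products of $\sigma$-blocks. It is moreover *linear* if $\sigma^*$ is a congruence and there are a prime $q$ and a subuniverse of $\mathsf A^4$ with the following property. It consists of quadruples of $\sigma^*$-related elements, and on each $\sigma^*$-block, factored by $\sigma$, it is the relation $x_1-x_2=x_3-x_4$ under some identification with a power of $\mathbb Z_q$.

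For subuniverses $\emptyset\ne C\subsetneq B$ of $\mathsf A$, the relation $C<_TB$ is defined for five types $T$.

- $\mathcal{BA}$ (binary absorbing): some binary term $t$ satisfies $t(C,B)\cup t(B,C)\subseteq C$.
- $\mathcal C$ (central): $C$ absorbs $B$, and for each $a\in B\setminus C$ the pair $(a,a)$ is not generated by $(\{a\}\times C)\cup(C\times\{a\})$.
- $\mathcal S$: $C$ contains a nonempty subuniverse that is both binary absorbing and central in $B$.
- $\mathcal L$ and $\mathcal{PC}$: $C$ is the intersection of $B$ with a block of an irreducible congruence $\sigma$ of $\mathsf A$, where $B^2\subseteq\sigma^*$ and $B/\sigma$ has no proper nonempty binary absorbing or central subuniverse. The type is $\mathcal L$ if $\sigma$ is linear, and $\mathcal{PC}$ otherwise.

We write $B\lll\mathsf A$ if $B$ is reached from $A$ by a chain of zero or more such steps.

**Fact A.1** ([Zhu24, Section 2.3]).

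- (Z1) If $B\lll\mathsf A$ and $|B|>1$, then $C<_TB$ for some $C$ and some $T\in\{\mathcal{BA},\mathcal C,\mathcal L,\mathcal{PC}\}$.
- (Z2) Let $f\colon\mathsf A\to\mathsf A'$ be a surjective homomorphism. If $B\lll\mathsf A$, then $f(B)\lll\mathsf A'$. If $C'<_TB'$ in $\mathsf A'$, then $f^{-1}(C')<_Tf^{-1}(B')$ in $\mathsf A$.
- (Z3) If $B\lll\mathsf A$, $D\lll\mathsf A$, and $B\cap D\ne\emptyset$, then $B\cap D\lll\mathsf A$.
- (Z4) Let $n\ge2$ and $C_i<_{T_i}B_i\lll\mathsf A$ for $i\le n$. Suppose that $\bigcap_iC_i=\emptyset$, while $B_j\cap\bigcap_{i\ne j}C_i\ne\emptyset$ for every $j$. Then all $T_i$ are $\mathcal{BA}$, or all $T_i$ are $\mathcal L$, or $n=2$ and $T_1=T_2\in\{\mathcal C,\mathcal{PC}\}$.

### A.2 A fixed-point theorem

**Theorem A.2.** *Let $\mathsf A$ have a WNU term operation $w$ of arity $m$. Let a finite group $\Gamma$ act on a finite set $X$, and suppose that every prime dividing $|\Gamma|$ divides $m$. Let $R$ be a nonempty $\Gamma$-invariant subuniverse of $\mathsf A^X$ with the following property:*

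*$(\ast)$ If $x$ and $y$ lie in one orbit and $a\in\mathrm{pr}_xR$, then some $r\in R$ has $r_x=r_y=a$.*

*Then $R$ contains a tuple fixed by $\Gamma$.*

*Proof.* Regard $R$ as an algebra $\mathsf R$. Let $S$ be inclusion-minimal among the nonempty $\Gamma$-invariant sets with $S\lll\mathsf R$. We show that $|S|=1$.

Suppose otherwise. Choose $x$ such that $E=\mathrm{pr}_xS$ has at least two elements. Let $O$ be the orbit of $x$, and let $\mathsf D$ be the subalgebra $\mathrm{pr}_xR$. By invariance, for every $y\in O$ the projection $\pi_y$ maps $\mathsf R$ onto $\mathsf D$ and $S$ onto $E$. By (Z2) we have $E\lll\mathsf D$. By (Z1) there is $C<_TE$ with $T\in\{\mathcal{BA},\mathcal C,\mathcal L,\mathcal{PC}\}$. Put
$$S'=S\cap\bigcap_{y\in O}\pi_y^{-1}(C).$$
This is a $\Gamma$-invariant proper subset of $S$. If it is nonempty, then $S'\lll\mathsf R$ by (Z2) and (Z3), contradicting minimality. It remains to show that $S'\ne\emptyset$ for a suitable $C$.

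*Type $\mathcal{BA}$.* The sets $S\cap\pi_y^{-1}(C)$ are nonempty, and they all absorb $S$ with the same binary term $t$. If $r$ lies in some of these sets and $r'$ lies in another, then $t(r,r')$ lies in all of those concerned. By induction, $S'\ne\emptyset$.

*Type $\mathcal L$.* Let $\sigma$ be the linear congruence. The $\sigma^*$-block containing $E$, factored by $\sigma$, is identified with some $\mathbb Z_q^n$ with $n\ge1$. On it, $w$ preserves the relation $x_1-x_2=x_3-x_4$, so $w=\sum M_ix_i$ for some matrices $M_i$. The WNU identities make the $M_i$ equal, and idempotence makes their sum the identity. Hence $q\nmid m$ and $w=m^{-1}(x_1+\dots+x_m)$. In particular, $q\nmid|\Gamma|$.

Let $P\subseteq(\mathbb Z_q^n)^O$ be the image of $S$. It is closed under $w$, and therefore it is an affine subspace. To see this, translate $P$ so that it contains 0. Then $a\mapsto w(a,0,\dots,0)=m^{-1}a$ permutes $P$. So for $a,b\in P$ we get $a+b=w(ma,mb,0,\dots,0)\in P$.

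Since $P$ is $\Gamma$-invariant, it contains the $\Gamma$-average of any of its points. This average is constant on $O$, and its value is a $\sigma$-block meeting $E$. Replace $C$ by the intersection of that block with $E$. Then still $C<_{\mathcal L}E$, and now $S'\ne\emptyset$.

*Types $\mathcal C$ and $\mathcal{PC}$.* Suppose that $S'=\emptyset$. Fix chains of steps
$$R=S_0>S_1>\dots>S_e=S,\qquad D=E_0>\dots>E_l=E>E_{l+1}=C .$$
By (Z2), the second chain pulls back along each $\pi_y$ to a chain in $\mathsf R$ with the same types. Choose a coordinatewise minimal vector of indices $(j,(i_y)_{y\in O})$ such that
$$S_j\cap\bigcap_{y\in O}\pi_y^{-1}(E_{i_y})=\emptyset .$$
Each of these sets is nonempty, so at least two indices are nonzero. By minimality, the sets with nonzero index satisfy the hypotheses of (Z4).

The set $S$ is contained in every $S_j$, and in $\pi_y^{-1}(E_i)$ for every $i\le l$. Hence $i_y=l+1$ for some $y$, and one of the types is $\mathcal C$ or $\mathcal{PC}$. By (Z4), exactly two indices are nonzero. Thus $\pi_y^{-1}(C)$ is disjoint from a set that contains either $S$ or $\pi_{y'}^{-1}(C)$ for some $y'\in O$.

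The first alternative contradicts $C\subseteq\pi_y(S)$. The second contradicts $(\ast)$. ∎

*Proof of Theorem 3.3.* Composing with a retraction onto the core sends palette tuples to palette tuples. We may therefore assume that $\mathbf B$ is a core. By Lemma 2.2, the algebra $\mathsf C$ of its idempotent polymorphisms has a WNU of arity $p^2$.

The $p$-group $\Gamma=\prod W_i$ acts on the set $X\subseteq B^N$ of palette tuples. Let $R\le\mathsf C^X$ consist of the restrictions to $X$ of the term operations with coordinates indexed by $N$. It is generated by the coordinate projections. These are permuted by $\Gamma$, so $R$ is $\Gamma$-invariant.

To check $(\ast)$, take $\alpha\in X$ and $w\in\Gamma$. The subuniverse $\mathrm{pr}_\alpha R$ is generated by the values of $\alpha$. Each such value $b$ fills a block, and a projection onto a coordinate of that block takes the value $b$ on both $\alpha$ and $\alpha^w$. So the projection of $R$ to the pair $(\alpha,\alpha^w)$ contains $(b,b)$ for all generators $b$. It therefore contains $(b,b)$ for all $b\in\mathrm{pr}_\alpha R$.

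By Theorem A.2, $R$ has a fixed point. Any term operation restricting to it is the required polymorphism. ∎

## Appendix B. Proof of Proposition 4.2

Let $G$ be the $p$-group, and let $r\ge1$ bound the arities of $\mathbf A$. We only consider $k\ge r$. An instance with a $k$-pseudo-solution then uses no empty relation, so all its constraint relations are cosets.

### B.1 Local functions

A function $G^X\to\mathbb Z_p$ is *$d$-local* if it is a sum of functions that each depend on at most $d$ coordinates. The products $\prod_{x\in K}[s(x)=a_x]$, with $|K|\le d$ and all $a_x\ne1$, form a basis of the $d$-local functions.

Define $\mu$ on this basis by means of the maps $\mu_K$. As the marginals agree, a $k$-pseudo-solution becomes a linear functional on $k$-local functions, with $\mu(f)=\sum_a\mu_K(a)f(a)$ whenever $f$ depends only on $K$. In particular $\mu(1)=1$, and:

$(\dagger)$ If $f$ depends only on $K$, where $|K|\le k$, and vanishes on all partial homomorphisms on $K$, then $\mu(f)=0$.

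### B.2 Rounding along a central series

Fix a central series $G=G_0\ge\dots\ge G_m=1$ with factors of order $p$. For a relation $R=aH$, where $H\le G^{r'}$, put $H_j=HG_j^{r'}$ and $R_j=aH_j$. Given an instance $\mathbf X$, let $S_j\subseteq G^X$ be the solution set after every relation $R$ is replaced by $R_j$. Each $S_j$ is empty or a coset. We have $S_0=G^X$, and $S_m$ is the set of homomorphisms $\mathbf X\to\mathbf A$.

**Lemma B.1.** *For all $j$ and $d$ there is $k\ge\max(d,r)$, independent of the instance, with the following property. For every $k$-pseudo-solution $\mu$ there are coefficients $\alpha_s\in\mathbb Z_p$ such that*
$$\mu(f)=\sum_{s\in S_j}\alpha_sf(s)\quad\text{for all $d$-local }f.$$

Taking $j=m$ and $f=1$ gives $S_m\ne\emptyset$, which proves Proposition 4.2.

*Proof.* We use induction on $j$. For $j=0$, every linear functional on a space of functions on $G^X$ is a combination of evaluations.

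For the step from $j$ to $j+1$, recall that the augmentation ideal of the group algebra of a finite $p$-group over $\mathbb Z_p$ is nilpotent. Choose $e\ge1$ such that its $e$-th power is zero in $\mathbb Z_p[G^d]$. The same then holds in $\mathbb Z_p[G^K]$ whenever $|K|\le d$. Put $d'=d+re$, and take $k$ and the coefficients $\alpha_s$ from the statement for $j$ and $d'$. Note that $\sum\alpha_s=1$.

*Defects.* Since $G_j/G_{j+1}$ is central of order $p$, the subgroup $H_{j+1}$ is normal in $H_j$, with elementary Abelian quotient. The map $ah\mapsto hH_{j+1}$ sends $R_j$ to this quotient. It turns $xy^{-1}z$ into $x-y+z$, and it vanishes exactly on $R_{j+1}$. Extend it by zero outside $R_j$.

Listing the coordinates of these maps over all constraints gives functions $\delta_1,\dots,\delta_M\colon G^X\to\mathbb Z_p$. Each depends only on the scope of one constraint, and vanishes when that constraint is satisfied. Writing $\delta=(\delta_1,\dots,\delta_M)$, we have $S_{j+1}=\{s\in S_j:\delta(s)=0\}$.

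The set $\delta(S_j)$ is an affine subspace, because it is nonempty and closed under $x-y+z$. By $(\dagger)$ it contains
$$\sum_s\alpha_s\delta(s)=(\mu(\delta_i))_{i\le M}=0 .$$
So there is $s_0\in S_{j+1}$, and $\delta(S_j)$ is a linear subspace.

*Correction.* Renumber so that the first $n$ coordinates map $\delta(S_j)$ bijectively onto $\mathbb Z_p^n$. The set $s_0^{-1}S_j$ is a subgroup. For $u$ in this subgroup and $s\in S_j$, we have $su\in S_j$ and $\delta(su)=\delta(s)+\delta(s_0u)$.

Choose $u_1,\dots,u_n$ in the subgroup such that, for $l\le n$, the value $\delta_l(s_0u_i)$ is $-1$ if $l=i$ and 0 otherwise. For $s\in G^X$, define
$$\rho(s)=s\,u_1^{\delta_1(s)}\cdots u_n^{\delta_n(s)},$$
with exponents taken in $\{0,\dots,p-1\}$. Then $\rho(S_j)\subseteq S_{j+1}$.

*The correction does not affect $\mu$.* Let $f$ depend only on $K$, where $|K|\le d$, and extend $f$ linearly to $\mathbb Z_p[G^K]$. Write each factor of $\rho(s)|_K$ after the first as $1+\bigl((u_i|_K)^{\delta_i(s)}-1\bigr)$, and expand. Products of $e$ elements of the augmentation ideal vanish, so
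$$f\circ\rho=f+\sum_{I\subseteq[n],\ 0<|I|<e}f_I,\qquad f_I(s)=f\Bigl(s|_K\prod_{i\in I}\bigl((u_i|_K)^{\delta_i(s)}-1\bigr)\Bigr),$$
with the products taken in increasing order of $i$.

Each $f_I$ depends only on $K$ and on fewer than $e$ constraint scopes, hence on at most $d'$ coordinates. It vanishes whenever those constraints are satisfied. Thus $f\circ\rho$ is $d'$-local, and $\mu(f_I)=0$ by $(\dagger)$. We conclude that
$$\mu(f)=\mu(f\circ\rho)=\sum_{s\in S_j}\alpha_sf(\rho(s)).$$
By linearity this holds for all $d$-local $f$. Since every $\rho(s)$ lies in $S_{j+1}$, the step is complete. ∎

## Appendix C. Proof of Theorem 5.4

### C.1 Definability and primes

Split an instance into the connected components of its $E_0$- and $E_1$-constraints. In a solution, each component is either constantly $*$ or takes values in $\mathbb Z_2$.

Mark the components whose equations are unsolvable over $\mathbb Z_2$. Close the set of marked variables under two rules: a component containing a marked variable is marked, and $z$ is marked if $H(x,y,z)$ holds with $x$ and $y$ marked.

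Marked variables equal $*$ in every solution. If no marked variable is constrained by $M$, we obtain a solution by assigning $*$ to the marked variables and solving the other components over $\mathbb Z_2$. This procedure consists of reachability, one use of $Q_{\mathbf Z_2}$ with a parameter, and a least fixed point. So $\mathrm{CSP}(\mathbf T)$ is definable in $C^\omega(\{\mathbf Z_2\})$, and $\Pi(\mathbf T)\subseteq\{2\}$ by Theorem 3.2.

Polymorphisms of $\mathbf T$ preserve $M$, and on $M$ they are linear and idempotent. Hence $2\in\Pi(\mathbf T)$.

### C.2 An instance accepted by the affine relaxation

Fix $k\ge1$. By Fact 2.1, it suffices to find an unsolvable instance for which (2.1) has an integer solution, since that solution can also be reduced modulo 2.

Take a complete binary tree of height $k$. Impose $M$ on the root, and impose $H(x,y,z)$ for each inner node $z$ with children $x$ and $y$. Let $\Sigma$ and $(F_K)$ be as in Lemma 3.8 for $p=2$ and $\ell=k$. At each leaf $\lambda$ attach a separate copy $\Sigma_\lambda$ of $\Sigma$, written with $E_0$ and $E_1$, by identifying one of its variables with $\lambda$. Any solution would be $*$ on every $\Sigma_\lambda$, and hence at the root. So the instance is unsolvable.

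Call a set $Z$ of tree nodes *live* if it contains the root and each of its inner nodes has a child in $Z$. For a set $K$ of at most $k$ variables, let $\mathcal G_K$ consist of the maps obtained from a live set $Z$ as follows:

- inner nodes get the value 0 if they are in $Z$, and $*$ otherwise;
- for a leaf $\lambda\notin Z$, all variables in $K\cap\Sigma_\lambda$ get $*$;
- for a leaf $\lambda\in Z$, the set $K\cap\Sigma_\lambda$ gets any assignment from $F_{K\cap\Sigma_\lambda}$.

These maps are partial homomorphisms, and $\mathcal G_K|_L=\mathcal G_L$ for $L\subseteq K$. They therefore survive the $k$-consistency algorithm, that is, $\mathcal G_K\subseteq\mathcal F_K$.

We next define an integer-valued measure $\nu_h$ of total mass 1 on the live sets of a tree of height $h$. It is modelled on Nullstellensatz lower bounds for pebbling formulae [BCIP02]. Let $\nu_0$ be the point mass at the unique live set, and let $\varepsilon$ be the point mass at the empty set. Obtain $\nu_h$ by adding the root to the measure
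$$\nu_{h-1}\otimes\varepsilon+\varepsilon\otimes\nu_{h-1}-\nu_{h-1}\otimes\nu_{h-1}$$
on pairs of subsets of the two subtrees.

**Claim.** *Let $K'$ be a set of at most $h$ nodes, and let $P\subseteq K'$ contain a leaf. Then $\nu_h\{Z:Z\cap K'=P\}=0$.*

*Proof.* For $h=0$ the claim is vacuous. For $h\ge1$, suppose without loss of generality that the leaf is in the left subtree. Then only $\nu_{h-1}\otimes(\varepsilon-\nu_{h-1})$ contributes. If $K'$ misses the right subtree, the second factor contributes its total mass, which is 0. Otherwise $K'$ has at most $h-1$ nodes in the left subtree, and the first factor contributes 0 by induction. ∎

For a live set $Z$, let $s_Z$ assign 0 to the nodes in $Z$ and to all variables of $\Sigma_\lambda$ for leaves $\lambda\in Z$. Let it assign $*$ to everything else. Put
$$x_{K,f}=\nu_k\{Z:s_Z|_K=f\}.$$
For each $K$ these numbers sum to 1, and their marginals agree.

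Let $K'$ consist of the inner nodes in $K$ and the leaves $\lambda$ with $K\cap\Sigma_\lambda\ne\emptyset$. Then $|K'|\le k$, and $s_Z|_K$ and $Z\cap K'$ determine each other. By the claim, if $x_{K,f}\ne0$, then $f=s_Z|_K$ for a live set $Z$ containing no leaf of $K'$. Such an $f$ lies in $\mathcal G_K\subseteq\mathcal F_K$. Hence the $x_{K,f}$ form an integer solution of (2.1). ∎
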